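\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{\bf Arity reduction from tiny circuits by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agrawal, Forbes, Ghosh and Saxena (2017) proved that poly-time hitting-sets for \emph{tiny} diagonal depth-$4$ circuits yield a poly-time map that reduces the arity of any size-$s$ degree-$d$ circuit to $O(\log sd)$ and preserves nonzeroness. Their proof uses a hybrid argument, Kaltofen's factorization theorem and the depth-reduction of Valiant, Skyum, Berkowitz and Rackoff. We give a short, self-contained proof that uses none of the three. Root-finding, homogenization and depth-reduction are replaced by a single observation: modulo a suitable ideal, taking a homogeneous part obeys the chain rule. The accompanying exponential lower bound follows from the same lemma.
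\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether a given arithmetic circuit computes the zero polynomial. In the blackbox version one has to construct a \emph{hitting-set}, that is, a set of points containing a non-root of every nonzero polynomial in the class under study. A natural intermediate goal is an \emph{arity reduction}: a substitution $x_i\mapsto G_i$, by polynomials in few variables, that keeps every nonzero polynomial of the class nonzero.

Agrawal and Vinay \cite{AV08} showed that poly-time hitting-sets for depth-$4$ circuits give quasipoly-time hitting-sets for general circuits of polynomial degree. Agrawal, Forbes, Ghosh and Saxena \cite{AFGS17} weakened the hypothesis drastically. It is enough to hit sums of $a$-th powers of polynomials whose arity and degree are logarithmic in the circuit size. Moreover, $a$ and the individual degree may grow arbitrarily slowly. They call this model \emph{tiny diagonal depth-$4$} (Defn.\ref{def-tiny}). Their work was followed by the bootstrapping theorems of \cite{AGS19,KST23,GKSS22}.

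This paper gives a simpler proof of their main theorem. As in \cite{AFGS17}, the field is $\Q$, the size of a circuit counts its gates and wires, and wires may carry constants. Every variable labels a gate, so the arity $n$ is at most the size $s$. We take $d\ge1$, and logarithms are to base $2$.

\subsection{Main results}

\begin{theorem}[{\cite[Thm.1]{AFGS17}}]\label{thm-main}
Assume that some tiny diagonal depth-$4$ model has poly-time hitting-sets. Then, given $n,s,d$, one can compute in $\poly(sd)$ time polynomials $G_1,\ldots,G_n$, in $O(\log sd)$ variables and of individual degree $O(1)$, such that $C(G_1,\ldots,G_n)\ne0$ for every nonzero $n$-variate polynomial $C$ of degree $\le d$ that has a circuit of size $\le s$.
\end{theorem}

The same hypothesis gives an explicit family of exponential circuit complexity (Cor.\ref{cor-hard}). Their second theorem then follows at once.

\begin{theorem}[PIT arity reduction, {\cite[Thm.2]{AFGS17}}]\label{thm-arity}
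Assume that circuits of size $s$, degree $d$ and arity $n$ have $\poly(sd2^n)$-time hitting-sets. Then they have $\poly(sd)$-time hitting-sets. Moreover, there are $m$-variate polynomials, computable in $2^{O(m)}$ time, of circuit complexity $2^{\Omega(m)}$.
\end{theorem}

The other results of \cite{AFGS17}, on further tiny models and on cones of monomials, are not treated here.

The original proof of Thm.\ref{thm-main} takes a polynomial $q$ that vanishes on the hitting-set \cite{HS80,Agr05}, and plugs it into the generator of \cite{NW94,KI04}. If the generator fails, a hybrid argument and Kaltofen's theorem \cite{Kal89} give a small circuit for $q$. This circuit is made homogeneous and of logarithmic depth \cite{VSBR83}, and is cut into two halves \cite{AV08}. Fischer's identity \cite{Fis94} then turns it into a tiny circuit.

Later work shortens some of these steps. Kaltofen's theorem can be replaced by Newton iteration \cite{DSY09,CKS19} or by Furstenberg's formula \cite{BKRRSS25}, but the resulting circuit still has to be depth-reduced. The passage to depth $4$ has a short proof \cite{CKSV16}, which starts from the theorem of \cite{VSBR83}. Kumar, Saptharishi and Tengse \cite{KST23} avoid factoring by using that multiples of $q$ also vanish on the hitting-set. Here the relevant multiple has individual degree growing with $d$, so the tiny hypothesis does not cover it. The design-free generator of \cite{GKSS22} needs hardness $n^{\Omega(m)}$ from an $m$-variate polynomial, whereas $q$ has only $2^{O(m)}$ monomials.

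Thus the shortest route to Thm.\ref{thm-main} that we can assemble from the literature first builds a circuit for a root, and then homogenizes and flattens it. Our proof builds no such circuit.

\subsection{Proof ideas}

We keep the polynomial $q$, in $m=O(\log sd)$ variables, and we keep the generator. Suppose that the generator fails. After passing to a directional derivative and fixing most of the seed, we have an identity $F(p_1,\ldots,p_n)=0$ with $F$ a small circuit. One input $p_j$ is a translate of $q$, the others have degree $\le m$, and $\partial_jF$ is nonzero at $\bp(\bzero)$.

Now consider the homogeneous parts of the gates of $F$ on this input. Fix a threshold $\tau\ge m$, and work modulo the products of two parts whose degrees are at most $\tau$ but add up to more than $\tau$. Above the threshold, taking the degree-$k$ part then obeys the product rule. By the chain rule, the degree-$k$ part of each gate is a scalar multiple of that of $p_j$. At the output gate the part is zero and the scalar is not, so all these parts vanish modulo the ideal.

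This expresses the parts of degree up to $\tau+m$ through those of degree up to $\tau$, with cofactors of degree $<m$. We never have to compute the cofactors, because the bottom layers of a tiny circuit can afford \emph{any} polynomial of degree $\le m$. As $\deg q=O(m)$, a constant number of thresholds takes us all the way to $q$.

The products that generate the ideal are the frontier products of \cite{Hya79,VSBR83}. Linearizing at a simple root is the idea behind Newton iteration, and differentiating until the root is simple is standard \cite{DSY09,GKSS22}. What we believe to be new is Lem.\ref{lem-root}, where one induction does the work of both root-finding and depth-reduction.

\section{Tiny diagonal depth-$4$ circuits-- Proof of Theorems \ref{thm-main}-\ref{thm-arity}}

\begin{definition}[\cite{AFGS17}]\label{def-tiny}
A $\Sigma\wedge^a\Sigma\Pi^b(m)$ circuit is an expression $\sum_i c_ih_i^a$, where $c_i\in\Q$ and each $h_i$ is an $m$-variate polynomial of degree $\le b$, written as a sum of monomials. A \emph{tiny diagonal depth-$4$ model} is specified by a constant $c>1$ and functions $\mu,\mu'$. For the size bound $\sigma$, it consists of those circuits of size $\le\sigma$ that compute a polynomial of individual degree $\le a'$ and satisfy
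\[ 2^m+2^b+\mu(a)+\mu'(a')<\sigma^c . \]
It has \emph{poly-time hitting-sets} if, for some integer $e\ge1$, a hitting-set for its $m$-variate members can be printed in time $\sigma^e$.
\end{definition}

\noindent{\bf Remark.}
In \cite{AFGS17} the hitting-set is presented as a curve of degree $\poly(\sigma)$, for arity $\log\sigma$. Evaluating the curve at $\poly(\sigma)$ parameter values gives a set of points, and dropping coordinates handles smaller arities. So only the value of $e$ is affected. We need no assumption on $\mu$ or $\mu'$.

\medskip\noindent{\bf Shallow polynomials.}
Assume the hypothesis of Thm.\ref{thm-main}, and fix the constants
\[ \delta:=16^e, \qquad a:=2^\delta . \]
Below, `large $m$' means that $m$ exceeds a constant depending only on $e$ and the model. Call a polynomial in $\bz=(z_1,\ldots,z_m)$ \emph{shallow} if it can be written as
\[ \Phi(f_1,\ldots,f_N), \quad\text{where}\quad \deg\Phi\le a,\quad \deg f_i\le m, \quad (N+1)^a\le2^m . \]
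Every translate of a shallow polynomial is shallow.

\begin{lemma}[Hitting-set to hardness]\label{lem-hard}
For large $m$, one can compute in $2^{O(m)}$ time a polynomial $q_m\in\mathbb{Z}[\bz]$ that has individual degree $\le\delta$ and is not shallow.
\end{lemma}

\begin{proof}
Let $H\subseteq\Q^m$ be the hitting-set for size $\sigma:=16^m$. As $|H|\le\sigma^e=\delta^m<(\delta+1)^m$, some nonzero $q_m$ of individual degree $\le\delta$ vanishes on $H$. We find it, with integer coefficients, by solving a linear system of bit-size $2^{O(m)}$.

Suppose that $q_m=\Phi(f_1,\ldots,f_N)$ is shallow. The $N$-variate polynomials of degree $\le a$ form a space of dimension at most $(N+1)^a\le 2^m$. This space is spanned by the powers $(\lambda_0+\lambda_1t_1+\cdots+\lambda_Nt_N)^a$, $\lambda\in\Q^{N+1}$. Indeed, a linear functional that kills these powers kills their coefficients with respect to $\lambda$, and those are nonzero multiples of all the monomials in $\mathbf t$ of degree $\le a$.

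Hence $q_m$ is a linear combination of at most $2^m$ powers $h^a$ with $\deg h\le m$. Each $h$ has at most $\binom{2m}{m}\le4^m$ monomials. So $q_m$ has a $\Sigma\wedge^a\Sigma\Pi^m(m)$ circuit of size $O(m8^m)\le\sigma$. This circuit is tiny, since $2^m+2^m+\mu(a)+\mu'(\delta)<\sigma^c$ for large $m$. But then $q_m$ cannot vanish on $H$.
\end{proof}

Our design is the greedy (Gilbert--Varshamov) code over an alphabet of size $A:=4^\delta$.

\begin{lemma}[Design]\label{lem-design}
For $n\le2^m$, one can compute in $2^{O(m)}$ time words $\pi_1,\ldots,\pi_n\in[A]^m$, any two of which agree in at most $m/\delta$ positions.
\end{lemma}

\begin{proof}
At most $2^mA^{m-m/\delta}=A^m/2^m$ words agree with a given word in more than $m/\delta$ positions. So, while fewer than $2^m$ words have been chosen, exhaustive search finds another one.
\end{proof}

\noindent{\bf Roots of circuits.}
From now on we count gates in \emph{binary} circuits. Each gate is a variable, a constant, a linear combination of two earlier gates, or a product of two earlier gates. A size-$s$ circuit can be rewritten with $O(s)$ such gates. We identify a gate with the polynomial that it computes, and write $\partial_j$ for $\partial/\partial x_j$.

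\begin{lemma}[Simple root]\label{lem-simple}
Let $C(x_1,\ldots,x_n)\ne0$ have size $\le s$ and degree $\le d$. Let $\bG$ be a tuple of polynomials with $C(\bG)=0$. Then there are a circuit $F$ with $O(sd)$ gates and an index $j$ such that $F(\bG)=0$ and $(\partial_jF)(\bG)\ne0$.
\end{lemma}

\begin{proof}
Pick a non-root $\bv\in\Q^n$ of the top homogeneous part of $C$, and let $D:=\sum_iv_i\partial_i$. The sequence $C,DC,\ldots,D^{\deg C}C$ starts with a polynomial that vanishes at $\bG$ and ends with a nonzero constant. So some member $F=D^kC$ has $F(\bG)=0$ and $(DF)(\bG)\ne0$. The latter gives $j$. Finally, $F/k!$ is the coefficient of $t^k$ in $C(\bx+t\bv)$. By interpolation, $F$ is a linear combination of $C(\bx),C(\bx+\bv),\ldots,C(\bx+d\bv)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Simple roots are shallow]\label{lem-root}
Let $m$ be large, and let $F(x_1,\ldots,x_n)$ be a circuit with at most $2^{m/(4a)}$ gates. Suppose that $\bp=(p_1,\ldots,p_n)\in\Q[\bz]^n$ satisfies
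\[ F(\bp)=0,\qquad (\partial_jF)(\bp(\bzero))\ne0,\qquad \deg p_j\le\delta m,\qquad \deg p_i\le m\ \text{ for } i\ne j . \]
Then $p_j$ is shallow.
\end{lemma}

\begin{proof}
For a gate $g$, let $[g]_k$ be the degree-$k$ homogeneous part of $g(\bp)\in\Q[\bz]$. Let $W$ be the set of all nonzero $[g]_k$ with $k\le\delta m$. Then $|W|\le L:=(\delta m+1)2^{m/(4a)}$. Note that $x_j$ is a gate, because $\partial_jF\ne0$. Thus $p_j$ is a sum of members of $W$.

For $m\le\tau<\delta m$, let $J_\tau\subseteq\Q[\bz]$ be the ideal generated by the products $uu'$ with
\begin{equation}\label{eqn-gen}
u,u'\in W, \qquad \deg u\le\tau,\qquad \deg u'\le\tau,\qquad \deg uu'>\tau .
\end{equation}

\smallskip\noindent{\em Claim: $[g]_k\in J_\tau$ for every gate $g$ and every $k>\tau$.}

\smallskip
We induct on $k$. For gates $g,h$ we have $[gh]_k=\sum_{i=0}^k[g]_i[h]_{k-i}$. Each term with $0<i<k$ lies in $J_\tau$. Indeed, if $i$ and $k-i$ are both $\le\tau$ then the term is a generator or zero, and otherwise one factor is in $J_\tau$ by induction. What remains is the product rule
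\[ [gh]_k\;\equiv\; g(\bp(\bzero))\cdot[h]_k+h(\bp(\bzero))\cdot[g]_k \pmod{J_\tau}. \]
Consequently, every gate $g$ satisfies the chain rule
\begin{equation}\label{eqn-chain}
[g]_k\;\equiv\;(\partial_jg)(\bp(\bzero))\cdot[x_j]_k \pmod{J_\tau}.
\end{equation}
This is trivial for $g=x_j$. For constants and for the other variables both sides are zero, as $k>m$. It is preserved by linear combinations and, by the product rule, by products.

At $g=F$ the left side of Eqn.\ref{eqn-chain} is zero and the scalar on the right is nonzero. So $[x_j]_k\in J_\tau$. Now Eqn.\ref{eqn-chain} gives $[g]_k\in J_\tau$ for every $g$, proving the claim.

\smallskip
Take $w\in W$ of degree $>m$, say $tm<\deg w\le(t+1)m$ with $1\le t<\delta$. By the claim for $\tau=tm$,
\begin{equation}\label{eqn-step}
w\;=\;\sum_{u,u'}\gamma_{w,u,u'}\cdot u\,u' ,
\end{equation}
where the sum is over the pairs in Eqn.\ref{eqn-gen}. Keeping only the terms of degree $\deg w$, we may assume that each nonzero cofactor $\gamma_{w,u,u'}$ has degree $\deg w-\deg uu'<m$.

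Let $f_1,\ldots,f_N$ list all these cofactors, together with the members of $W$ of degree $\le m$. Each $f_i$ has degree $\le m$, and $N\le L^3+L$. Hence, for large $m$,
\[ (N+1)^a\;\le\;(3L^3)^a\;=\;3^a(\delta m+1)^{3a}\,2^{3m/4}\;\le\;2^m . \]
By induction on $t\ge1$, every member of $W$ of degree $\le tm$ is a polynomial of degree $\le2^t-1$ in $f_1,\ldots,f_N$. The case $t=1$ is clear, and Eqn.\ref{eqn-step} gives the step because $1+2(2^t-1)=2^{t+1}-1$. Taking $t=\delta$ shows that $p_j$ is a polynomial of degree $<a$ in $f_1,\ldots,f_N$.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm-main}]
Let $m:=\lceil4a\log(Ksd)\rceil$. We choose the constant $K\ge1$ so that $m$ is large and the circuit of Lem.\ref{lem-simple} has at most $Ksd\le2^{m/(4a)}$ gates. Note that $n\le s\le2^m$. Take $q_m$ from Lem.\ref{lem-hard} and the words $\pi_i$ from Lem.\ref{lem-design}. On the $Am=O(\log sd)$ variables $y_{k,\ell}$, $k\in[m]$, $\ell\in[A]$, define
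\[ G_i\;:=\;q_m\bigl(y_{1,\pi_i(1)},\ldots,y_{m,\pi_i(m)}\bigr), \qquad i\in[n]. \]
These have individual degree $\le\delta$, and are computed in $2^{O(m)}=\poly(sd)$ time.

Suppose that $C(\bG)=0$ for a nonzero $C$ of size $\le s$ and degree $\le d$. Take $F$ and $j$ from Lem.\ref{lem-simple}, and a rational point $\alpha$ with $(\partial_jF)(\bG(\alpha))\ne0$. Substitute $y_{k,\ell}\mapsto\alpha_{k,\ell}+z_k$ if $\ell=\pi_j(k)$, and $y_{k,\ell}\mapsto\alpha_{k,\ell}$ otherwise. This turns $\bG$ into a tuple $\bp\in\Q[\bz]^n$ with $F(\bp)=0$ and $\bp(\bzero)=\bG(\alpha)$.

The polynomial $p_j$ is a translate of $q_m$, so $\deg p_j\le\delta m$. For $i\ne j$, the polynomial $p_i$ involves only those $z_k$ for which $\pi_i(k)=\pi_j(k)$. There are at most $m/\delta$ of them, so $\deg p_i\le m$. By Lem.\ref{lem-root}, $p_j$ is shallow, and hence so is $q_m$. This contradicts Lem.\ref{lem-hard}.
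\end{proof}

\begin{corollary}[Exponential hardness]\label{cor-hard}
Under the hypothesis of Thm.\ref{thm-main}, the polynomials $q_m$ are computable in $2^{O(m)}$ time and have circuit complexity $2^{\Omega(m)}$.
\end{corollary}

\begin{proof}
Suppose that $m$ is large and $q_m$ has a circuit with at most $2^{m/(4a)}-2$ gates. Apply Lem.\ref{lem-root} to $F:=x_{m+1}-q_m(x_1,\ldots,x_m)$, with $\bp:=(z_1,\ldots,z_m,q_m(\bz))$ and $j:=m+1$. It says that $q_m$ is shallow, contradicting Lem.\ref{lem-hard}.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm-arity}]
Consider the tiny model with $c=2$ and with $\mu,\mu'$ the identity. Its size-$\sigma$ members have arity $O(\log\sigma)$ and degree $\poly(\sigma)$, so the hypothesis gives poly-time hitting-sets for it. Thus Thm.\ref{thm-main} and Cor.\ref{cor-hard} apply.

For a nonzero $C$ of size $\le s$ and degree $\le d$, the polynomial $C(\bG)$ is nonzero. It has arity $O(\log sd)$, and its size and degree are $\poly(sd)$. The hypothesis gives a $\poly(sd)$-time hitting-set $H$ for all such polynomials, and $\bG(H)$ is the hitting-set we want.
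\end{proof}

\section{Conclusion}

The proof uses nothing beyond linear algebra, interpolation, a greedy code and the product rule. It invokes the tiny hitting-sets for just one constant top power, $2^\delta$, and one constant individual degree, $\delta$. Also, only the output of $C$ has to have degree $\le d$. The price is a large constant in the arity $O(\log sd)$, doubly exponential in $e$. We end with two questions.

\smallskip\noindent
Can an equally short argument make this constant singly exponential in $e$?

\smallskip\noindent
The proof of Lem.\ref{lem-root} works over every field, while Lem.\ref{lem-hard} and Lem.\ref{lem-simple} use characteristic zero. Is there a comparably simple proof in small characteristic, with products in place of powers?

\begin{thebibliography}{BKRRSS25}

\bibitem[AFGS17]{AFGS17}
M.~Agrawal, M.~Forbes, S.~Ghosh and N.~Saxena.
Small hitting-sets for tiny arithmetic circuits or: How to turn bad designs into good.
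arXiv preprint, February 2017.

\bibitem[Agr05]{Agr05}
M.~Agrawal. Proving lower bounds via pseudo-random generators. In {\em FSTTCS}, 2005.

\bibitem[AGS19]{AGS19}
M.~Agrawal, S.~Ghosh and N.~Saxena. Bootstrapping variables in algebraic circuits.
{\em PNAS}, 116(17):8107--8118, 2019.

\bibitem[AV08]{AV08}
M.~Agrawal and V.~Vinay. Arithmetic circuits: A chasm at depth four. In {\em FOCS}, 2008.

\bibitem[BKRRSS25]{BKRRSS25}
S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf.
Closure under factorization from a result of Furstenberg. arXiv:2506.23214, 2025.

\bibitem[CKS19]{CKS19}
C.-N.~Chou, M.~Kumar and N.~Solomon.
Closure of VP under taking factors: a short and simple proof. arXiv:1903.02366, 2019.

\bibitem[CKSV16]{CKSV16}
S.~Chillara, M.~Kumar, R.~Saptharishi and V.~Vinay.
The chasm at depth four, and tensor rank: Old results, new insights. arXiv:1606.04200, 2016.

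\bibitem[DSY09]{DSY09}
Z.~Dvir, A.~Shpilka and A.~Yehudayoff.
Hardness-randomness tradeoffs for bounded depth arithmetic circuits.
{\em SIAM J. Comput.}, 39(4), 2009.

\bibitem[Fis94]{Fis94}
I.~Fischer. Sums of like powers of multivariate linear forms. {\em Math. Magazine}, 67(1), 1994.

\bibitem[GKSS22]{GKSS22}
Z.~Guo, M.~Kumar, R.~Saptharishi and N.~Solomon. Derandomization from algebraic hardness.
{\em SIAM J. Comput.}, 51(2):315--335, 2022.

\bibitem[HS80]{HS80}
J.~Heintz and C.-P.~Schnorr. Testing polynomials which are easy to compute. In {\em STOC}, 1980.

\bibitem[Hya79]{Hya79}
L.~Hyafil. On the parallel evaluation of multivariate polynomials. {\em SIAM J. Comput.}, 8(2), 1979.

\bibitem[Kal89]{Kal89}
E.~Kaltofen. Factorization of polynomials given by straight-line programs.
In {\em Randomness and Computation}, JAI Press, 1989.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
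Derandomizing polynomial identity tests means proving circuit lower bounds.
{\em Comput. Complexity}, 13(1--2), 2004.

\bibitem[KST23]{KST23}
M.~Kumar, R.~Saptharishi and A.~Tengse.
Near-optimal bootstrapping of hitting sets for algebraic models.
{\em Theory of Computing}, 19(12), 2023.

\bibitem[NW94]{NW94}
N.~Nisan and A.~Wigderson. Hardness vs randomness. {\em J. Comput. Syst. Sci.}, 49(2), 1994.

\bibitem[VSBR83]{VSBR83}
L.~G.~Valiant, S.~Skyum, S.~Berkowitz and C.~Rackoff.
Fast parallel computation of polynomials using few processors. {\em SIAM J. Comput.}, 12(4), 1983.

\end{thebibliography}

\end{document}
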